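\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Part}[2]{\smallskip\noindent{\bfseries Part #1:} #2.\par}

\title[Critical lifespan with mixed nonlinear terms]
{A short proof of the critical lifespan for semilinear wave equations with mixed nonlinear terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\square u=|u|^{q_c}+|\pa_tu|^p$ with data of size $\ep$, where $q_c$ is the \emph{Strauss} exponent and $p\ge q_c$. We first give an elementary proof of the theorem of Dai, Fang and Wang that, for $n=3$, the solution exists up to time $\exp(c\ep^{-q_c(q_c-1)})$. The solution and its gradient are measured together on spherical shells of unit width, and the theorem is reduced to \emph{Young's} convolution inequality on the line. We then show that the same argument works for $n=2$, where it raises their lower bound $\exp(c\ep^{-(q_c-1)^2/2})$ to the optimal one, $\exp(c\ep^{-q_c(q_c-1)})$.
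\end{abstract}

\keywords{Strauss conjecture; Glassey conjecture; lifespan; Huygens' principle}
\subjclass[2020]{35L05, 35L15, 35L71}

\maketitle

\section{Introduction}

This paper concerns the lifespan $T_\ep$ of small solutions to
\begin{equation}\label{e1.1}
\begin{cases}
\square u:=\pa_t^2u-\Delta u=|\pa_tu|^p+|u|^q,\\
(u,\pa_tu)|_{t=0}=\ep(f,g),
\end{cases}
\end{equation}
where $x\in\R^n$ and $n=2,3$. The problem combines $\square v=|v|^q$, the subject of the \emph{Strauss} conjecture, with $\square w=|\pa_tw|^p$, the subject of the \emph{Glassey} conjecture. The critical power $q_c(n)$ of the former is the positive solution of
\begin{equation}\label{e1.2}
\frac{n-1}{2}(q-1)=1+\frac1q .
\end{equation}
Global existence above this power is due to John \cite{John} for $n=3$ and to Glassey \cite{Glassey} for $n=2$. The sharp lifespan at this power was found by Zhou \cite{Zhou3,Zhou2}; see also Lindblad and Sogge \cite{LS}. Proofs of global existence for $q>q_c$ based on weighted $L^2$ estimates were later given in \cite{LZ} and, for $n=3$, in \cite{AMW}.

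For \eqref{e1.1}, the range of global existence was determined by Han and Zhou \cite{HZ} and by Hidano, Wang and Yokoyama \cite{HWY}. In the critical case $p\ge q=q_c$, the bounds in \cite{HWY} are
\begin{equation}\label{e1.3}
\exp\big(c\ep^{-(q_c-1)}\big)\le T_\ep\le\exp\big(C\ep^{-q_c(q_c-1)}\big),
\end{equation}
the second one for suitable data, and the upper bound is conjectured there to be the true order. Dai, Fang and Wang confirmed this in dimension three. Our main purpose is to give a simpler proof of their result \cite[Theorem 1.1]{DFW}, which reads as follows.

\begin{thm}\label{t1.1}
Let $n=3$ and $p\ge q=q_c(3)=1+\sqrt2$, and assume that
\begin{equation}\label{e1.4}
\Lambda:=\|\jb{x}^5\pa_x^{\le3}f\|_{L^\infty}+\|\jb{x}^5\pa_x^{\le2}g\|_{L^\infty}<\infty .
\end{equation}
There are $c,\ep_0>0$, depending only on $\Lambda$, with the following property. If $0<\ep<\ep_0$ and
\[
\bar T_\ep:=\exp\big(c\ep^{-q_c(q_c-1)}\big),
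\]
then \eqref{e1.1} has exactly one solution in $C([0,\bar T_\ep];H^3)\cap C^1([0,\bar T_\ep];H^2)$.
\end{thm}

The proof in \cite{DFW} rests on a mixed-norm estimate of Lindblad and Sogge \cite[Theorem 6.4]{LS}. It couples this with an energy estimate through the \emph{Klainerman--Sobolev} inequalities, and so uses the Lorentz boosts and the scaling field. We need none of these three ingredients, nor a local existence theorem. Our tools are the classical solution formula, conservation of energy for free waves, Sobolev embedding on a compact manifold, and \emph{Young's} inequality.

In dimension two, \cite[Theorem 1.2]{DFW} gives $T_\ep\ge\exp(c\ep^{-(q_c-1)^2/2})$, by means of the generalized \emph{Strichartz} estimates of \cite{JWY}. In our argument only one lemma has a different proof in this dimension, and we reach the upper bound in \eqref{e1.3}. We have not found the next statement in the literature.

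\begin{thm}\label{t1.2}
Let $n=2$ and $p\ge q=q_c(2)=(3+\sqrt{17})/2$, and assume \eqref{e1.4}. Then the conclusion of Theorem \ref{t1.1} holds, again with $\bar T_\ep=\exp(c\ep^{-q_c(q_c-1)})$.
\end{thm}

The idea is easiest to see for $n=3$. Take a free wave with zero initial position, whose initial velocity $h$ lives in the shell $j-1\le|x|<j$. On any other shell $k-1\le|x|<k$, \emph{both} the wave and its gradient have $L^2$ norm at most $\|h\|_{L^2}$, and both vanish unless $|t-k|\le j+1$. Hence $|u|^q$ and $|\pa_tu|^p$ need not be treated separately. Let $W(\xi)$ be the largest of the shell norms of $(u,\pa u)$, with two translation or rotation derivatives, along the cone $t-|x|=\xi$. On $[0,T]$ one finds
\[
W\lesssim \ep W_0+K_T*W^q,\qquad K_T(\zeta)=\jb{\zeta}^{-1/q}\one_{[-1,2T+1]}(\zeta),
\]
where $W_0$ comes from the data. Since $\|K_T\|_{L^q}^q\approx\ln(2+T)$, this gives
\[
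\|W\|_{L^q}\lesssim\ep+\big(\ln(2+T)\big)^{1/q}\|W\|_{L^q}^q ,
\]
which closes as long as $\ep^{q(q-1)}\ln(2+T)$ is small.

Several elements are borrowed. The use of the positive fundamental solution and of the variable $t-|x|$ goes back to \cite{John,Glassey}. From Keel, Smith and Sogge \cite{KSS} we take the restriction to translations and rotations, the Sobolev inequality on shells (see also \cite{DMSZ}), and the device of combining \emph{Huygens'} principle with the energy inequality. Iterating with bounds in a strong norm and convergence in a weak one is standard, and is done for this equation in \cite{HWY}. What we add is the shell-to-shell estimate of Lemma \ref{l3.3} and the norm adapted to it.

\begin{remark}
The proofs use only the property \eqref{e2.2} of the nonlinearity, so they apply equally to $|u|^{q_c}+|\pa u|^p$, with any signs. The paper \cite{DFW} also contains independent results on a coupled system, which we do not discuss.
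\end{remark}

Section \ref{s2} fixes the notation, and Section \ref{s3} contains the proofs.

\section{Notations}\label{s2}

Throughout, $n\in\{2,3\}$, $q=q_c(n)>2$, $\jb{x}=(1+|x|^2)^{1/2}$, and, by \eqref{e1.2},
\[
\nu:=\frac{n-1}2,\qquad a:=\nu(q-1)=1+\frac1q .
\]
We write $A\lesssim B$ for $A\le CB$. Unless stated otherwise, constants depend only on $n$.

Let $\pa u=(\pa_tu,\nabla u)$ and $Du=(u,\pa u)$. We put $S(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ and
\[
u_0(t)=\ep\,\pa_tS(t)f+\ep S(t)g,\qquad LG(t)=\int_0^tS(t-s)G(s)\dd s .
\]
Here $DS(t)h$ means $D$ applied to the function $(t,x)\mapsto S(t)h(x)$. For $t\ge0$, \emph{Plancherel's} theorem gives
\begin{equation}\label{e2.1}
\|\pa S(t)h\|_{L^2}=\|h\|_{L^2},\qquad\|S(t)h\|_{L^2}\le t\|h\|_{L^2}.
\end{equation}

The equation \eqref{e1.1} has the form $\square u=F(Du)$ with $F\in C^2(\R^{n+2})$ and
\begin{equation}\label{e2.2}
|F^{(i)}(z)|\lesssim|z|^{q-i}\qquad\text{for }|z|\le1/2,\quad i=0,1,2 .
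\end{equation}
The constant is independent of $p\ge q$, because $p^22^{q-p}$ is bounded.

The letter $Z$ stands for any of the fields $\pa_i$ and $\Omega_{il}=x_i\pa_l-x_l\pa_i$, with $1\le i,l\le n$. The vector $Z^{\le m}w$ lists all products of at most $m$ such fields applied to $w$. These fields commute with $\pa_t$ and $S(t)$, and $[Z,\pa_i]$ is a constant combination of $\pa_1,\dots,\pa_n$. In particular $|Z^{\le2}Du|\lesssim|DZ^{\le2}u|$.

For integers $j\ge1$ let
\[
A_j=\{x:\ j-1\le|x|<j\},\qquad\|h\|_j=\|h\|_{L^2(A_j)} .
\]
For a function $W$ on $\R$ let $\|W\|_*=\|W\|_{L^q}+\sup|W|$. Given $T>0$, we regard functions on $[0,T]\times\R^n$, possibly vector valued, as zero at all other times. We define
\begin{align*}
w^*(\xi)&=\sup_{k\ge1}\|w(\xi+k)\|_k, & \|w\|_X&=\|w^*\|_*,\\
G^\#(\eta)&=\sup_{j\ge1}j^a\|G(\eta+j)\|_j, & \|G\|_Y&=\|G^\#\|_{L^1(\R)},
\end{align*}
where $w(t)=w(t,\cdot)$. Since $a>1$,
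\begin{equation}\label{e2.3}
\|G\|_{L^1([0,T];L^2)}\le\sum_{j\ge1}\int_\R\|G(\eta+j)\|_j\dd\eta\lesssim\|G\|_Y .
\end{equation}

\section{Proof of Theorem \ref{t1.1} and Theorem \ref{t1.2}}\label{s3}

\subsection{Preliminaries}
The statements below hold in both dimensions. So do their proofs, except that the case $n=2$ of Lemma \ref{l3.3} is left to Section \ref{s3.3}.

\begin{lmm}[Sobolev embedding on shells]\label{l3.1}
For all $j\ge1$,
\[
\|h\|_{L^\infty(A_j)}\lesssim j^{-\nu}\|Z^{\le2}h\|_j,\qquad
\|h\|_{L^4(A_j)}\lesssim j^{-\nu/2}\|Z^{\le1}h\|_j .
\]
\end{lmm}

\begin{proof}
In dimension $n\le3$ we have $H^2\subset L^\infty$ and $H^1\subset L^4$, both on the unit ball and on $M=[0,1]\times S^{n-1}$. This settles $j=1$. For $j\ge2$, polar coordinates identify $\overline{A_j}$ with $M$, and $\mathrm dx$ is comparable to $j^{2\nu}\dd r\dd\omega$. The rotations span the tangent spaces of $S^{n-1}$, while $\pa_r=\omega\cdot\nabla$ and $\pa_r^2=\sum\omega_i\omega_l\pa_i\pa_l$. Hence $\|h\|_{H^m(M)}\lesssim j^{-\nu}\|Z^{\le m}h\|_j$ for $m=1,2$. Also $\|h\|_{L^4(A_j)}\lesssim j^{\nu/2}\|h\|_{L^4(M)}$. The two embeddings on $M$ finish the proof.
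\end{proof}

\begin{lmm}[Nonlinear estimates]\label{l3.2}
There is $\delta_0>0$ such that, whenever $\|Z^{\le2}z\|_X$ and $\|Z^{\le2}\tilde z\|_X$ are at most $\delta\le\delta_0$,
\[
\|Z^{\le2}F(z)\|_Y\lesssim\delta^q,\qquad
\|F(z)-F(\tilde z)\|_Y\lesssim\delta^{q-1}\|z-\tilde z\|_X .
\]
\end{lmm}

\begin{proof}
By Lemma \ref{l3.1} we have $|z|,|\tilde z|\lesssim\delta$, so \eqref{e2.2} applies if $\delta_0$ is small. It gives
\begin{align*}
|Z^{\le2}F(z)|&\lesssim|z|^{q-1}|Z^{\le2}z|+|z|^{q-2}|Z^{\le1}z|^2,\\
|F(z)-F(\tilde z)|&\lesssim(|z|+|\tilde z|)^{q-1}|z-\tilde z| .
\end{align*}
On $A_j$, estimate $z$ and $\tilde z$ in $L^\infty$ and $Z^{\le1}z$ in $L^4$ by Lemma \ref{l3.1}. Each term gains the factor $j^{-\nu(q-1)}=j^{-a}$, so at every time
\begin{align*}
j^a\|Z^{\le2}F(z)\|_j&\lesssim\|Z^{\le2}z\|_j^q,\\
j^a\|F(z)-F(\tilde z)\|_j&\lesssim\big(\|Z^{\le2}z\|_j+\|Z^{\le2}\tilde z\|_j\big)^{q-1}\|z-\tilde z\|_j .
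\end{align*}
Evaluate at time $\eta+j$, take the supremum over $j$, and integrate in $\eta$, using \emph{H\"older's} inequality for the second line.
\end{proof}

\begin{lmm}[From one shell to another]\label{l3.3}
There are functions $\kappa_j\ge0$ on $\R$ with
\begin{equation}\label{e3.1}
\sum_{j\ge1}j^{-a}\kappa_j(\zeta)\lesssim\jb{\zeta}^{-1/q},\qquad\|\kappa_j\|_*\lesssim j^{1/2},
\end{equation}
such that, for all $h\in L^2$ vanishing outside $A_j$, all $t\ge0$ and all $k\ge1$,
\begin{equation}\label{e3.2}
\|DS(t)h\|_k\lesssim\kappa_j(\zeta)\|h\|_{L^2},\qquad\zeta:=t-k+j .
\end{equation}
Moreover, the left side of \eqref{e3.2} is zero unless $-1\le\zeta\le2t+1$.
\end{lmm}

\begin{proof}
By finite speed of propagation the left side is zero unless $|k-j|\le t+1$, which is the last assertion.

In both dimensions $S(t)$ is convolution with a nonnegative even measure, so \emph{Schur's} test applies. Namely, let $m_{kj}=\|S(t)\one_{A_j}\|_{L^\infty(A_k)}$. The \emph{Cauchy--Schwarz} inequality gives $|S(t)h|^2\le S(t)\one_{A_j}\cdot S(t)|h|^2$, and therefore
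\begin{equation}\label{e3.3}
\|S(t)h\|_k^2\le m_{kj}\int_{A_j}|h|^2\,S(t)\one_{A_k}\dd x\le m_{kj}m_{jk}\|h\|_{L^2}^2 .
\end{equation}

Now let $n=3$, and take $\kappa_j=\one_{[-1,2j]}$. Then \eqref{e3.1} holds, since $a=1+1/q$ and $q>2$. For $x\in A_k$ and $r=|x|$, the formula for radial waves gives
\[
S(t)\one_{A_j}(x)=\frac1{2r}\int_{|t-r|}^{t+r}\rho\,\one_{[j-1,j)}(\rho)\dd\rho
\le j\min\Big(1,\frac1{2r}\Big)\le\frac jk .
\]
Thus $m_{kj}m_{jk}\le1$. By \eqref{e3.3} and \eqref{e2.1} we get $\|DS(t)h\|_k\le2\|h\|_{L^2}$. Finally, $\zeta>2j$ means $t>k+j$, and then $DS(t)h=0$ on $A_k$ by \emph{Huygens'} principle. This proves \eqref{e3.2}.
\end{proof}

\begin{lmm}[Inhomogeneous estimate]\label{l3.4}
For $m=0,2$ and all $T>0$,
\[
\|Z^{\le m}DLG\|_X\lesssim\big(\ln(2+T)\big)^{1/q}\|Z^{\le m}G\|_Y .
\]
\end{lmm}

\begin{proof}
Since $Z$ commutes with $L$, it is enough to treat $m=0$. We have $DLG(t)=\int_0^t(DS)(t-s)G(s)\dd s$. Split $G(s)=\sum_j\one_{A_j}G(s)$ and apply Lemma \ref{l3.3} to each piece. With $t=\xi+k$ and $s=\eta+j$, the argument of $\kappa_j$ is $(t-s)-k+j=\xi-\eta$, and only its values in $[-1,2T+1]$ contribute. As $\|G(\eta+j)\|_j\le j^{-a}G^\#(\eta)$, we obtain from \eqref{e3.1}
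\[
\|DLG(\xi+k)\|_k\lesssim\int_{-1\le\xi-\eta\le2T+1}\sum_jj^{-a}\kappa_j(\xi-\eta)\,G^\#(\eta)\dd\eta
\lesssim(K_T*G^\#)(\xi),
\]
where $K_T(\zeta)=\jb{\zeta}^{-1/q}\one_{[-1,2T+1]}(\zeta)$. The right side does not depend on $k$, so it bounds $(DLG)^*(\xi)$. By \emph{Young's} inequality,
\[
\|DLG\|_X\lesssim\|K_T\|_*\|G^\#\|_{L^1}\lesssim\big(\ln(2+T)\big)^{1/q}\|G\|_Y .\qedhere
\]
\end{proof}

\begin{clm}\label{c3.5}
There is a constant $C_0$ such that $\|Z^{\le2}Du_0\|_X\le C_0\Lambda\ep$ for all $T>0$.
\end{clm}

This is another consequence of Lemma \ref{l3.3}; it is checked in Section \ref{s3.4}.

\subsection{Proof of Theorem \ref{t1.1} ($n=3$)}\label{s3.2}
Let $T=\bar T_\ep$, $\ell=(\ln(2+T))^{1/q}$ and $\delta=2C_0\Lambda\ep$. Starting from $u_0$, define
\[
u_{m+1}=u_0+LF(Du_m),\qquad m\ge0 .
\]

\Part{1}{Estimates for the iterates}
By Lemmas \ref{l3.2} and \ref{l3.4}, there is a constant $C_1$ such that
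\begin{align}
\|Z^{\le2}DLF(z)\|_X&\le C_1\ell\,\delta^q,\label{e3.4}\\
\|DL(F(z)-F(\tilde z))\|_X&\le C_1\ell\,\delta^{q-1}\|z-\tilde z\|_X\label{e3.5}
\end{align}
whenever $\|Z^{\le2}z\|_X,\|Z^{\le2}\tilde z\|_X\le\delta\le\delta_0$. Since $\ln(2+T)\le2+c\ep^{-q(q-1)}$,
\[
(\ell\,\delta^{q-1})^q\le(2C_0\Lambda)^{q(q-1)}\big(2\ep^{q(q-1)}+c\big).
\]
We may therefore fix $c$ and $\ep_0$, depending only on $\Lambda$, so that $\delta\le\delta_0$ and $C_1\ell\,\delta^{q-1}\le1/2$ for $\ep<\ep_0$. Claim \ref{c3.5} and \eqref{e3.4} then give, by induction,
\begin{equation}\label{e3.6}
\|Z^{\le2}Du_m\|_X\le\delta\qquad(m\ge0).
\end{equation}
By \eqref{e3.4} and \eqref{e3.5} it follows that $\|D(u_{m+1}-u_m)\|_X\le2^{-m}\delta$.

\Part{2}{Passage to the limit}
By Lemma \ref{l3.2}, the sequence $F(Du_m)$ is Cauchy in $Y$, and hence in $L^1([0,T];L^2)$ by \eqref{e2.3}. By \eqref{e2.1}, there is a function $u$ with $Du_m\to Du$ in $C([0,T];L^2)$. For each $t$, the functions $Z^{\le2}Du_m(t)$ are bounded in $L^2_{\rm loc}$ by \eqref{e3.6}, so they converge weakly there to $Z^{\le2}Du(t)$. Consequently
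\[
(Z^{\le2}Du)^*\le\liminf_{m\to\infty}\,(Z^{\le2}Du_m)^*,
\]
and \emph{Fatou's} lemma gives $\|Z^{\le2}Du\|_X\le\delta$. The functions $Du_m$ and $Du$ are uniformly bounded by Lemma \ref{l3.1}, and $F$ is locally Lipschitz. Hence $F(Du_m)\to F(Du)$ in $C([0,T];L^2)$, and $u=u_0+LF(Du)$.

Lemma \ref{l3.2} and \eqref{e2.3} show that $F(Du)\in L^1([0,T];H^2)$, and \eqref{e1.4} shows that $(f,g)\in H^3\times H^2$. So $u$ solves \eqref{e1.1} and lies in $C([0,T];H^3)\cap C^1([0,T];H^2)$.

\Part{3}{Uniqueness}
If $v$ is another solution in this class, then $Du$ and $Dv$ are bounded, because $H^2\subset L^\infty$. By \eqref{e2.1},
\[
\|D(u-v)(t)\|_{L^2}\le C'\int_0^t\|D(u-v)(s)\|_{L^2}\dd s
\]
with $C'$ depending on $F$, $u$, $v$ and $T$. \emph{Gronwall's} inequality gives $u=v$.\qed

\subsection{Proof of Theorem \ref{t1.2} ($n=2$)}\label{s3.3}
Section \ref{s3.2} applies word for word once Lemma \ref{l3.3} is known for $n=2$. Its last assertion and \eqref{e3.3} have already been proved. We verify \eqref{e3.1} and \eqref{e3.2} with
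\[
\kappa_j(\zeta)=j^{1/2}\jb{\zeta-2j}^{-1/2}.
\]
Note that $\zeta-2j=t-k-j$. Recall that $S(t)$ is convolution with the function $E(t,x)$ equal to $(2\pi)^{-1}(t^2-|x|^2)^{-1/2}$ for $|x|<t$ and to zero elsewhere.

\Part{1}{Estimate of $S(t)h$}
We begin with a classical type of bound for the angular integral of $E$; compare \cite{Glassey}. Let $r=|x|>0$ and $\rho>0$, and put $b=(t^2-r^2-\rho^2)/(2r\rho)$ and $\beta=\min(b,1)$. The integral $I=\int_{S^1}E(t,x-\rho\omega)\dd\omega$ vanishes if $b\le-1$. Otherwise, taking as variable the cosine $\sigma$ of the angle between $x$ and $\omega$,
\[
I=\frac1{\pi\sqrt{2r\rho}}\int_{-\beta}^1\frac{\mathrm d\sigma}{\sqrt{(\sigma+b)(\sigma+1)(1-\sigma)}} .
\]
One of the factors $\sigma+b$ and $\sigma+1$ equals $\sigma+\beta$, and the other is at least $|b-1|$. Since $\int_{-\beta}^1((\sigma+\beta)(1-\sigma))^{-1/2}\dd\sigma=\pi$, we get
\[
I\le\big(2r\rho|b-1|\big)^{-1/2}=|t^2-(r+\rho)^2|^{-1/2}\le(r+\rho)^{-1/2}|t-r-\rho|^{-1/2}.
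\]
The function $\rho(r+\rho)^{-1/2}$ increases with $\rho$. So, for $x\in A_k$,
\[
S(t)\one_{A_j}(x)\le\frac{j}{\sqrt{r+j}}\int_{j-1}^j\frac{\mathrm d\rho}{|t-r-\rho|^{1/2}}
\lesssim\frac{j}{\sqrt{k+j}}\,\jb{t-k-j}^{-1/2}.
\]
It follows that $m_{kj}m_{jk}\lesssim\frac{jk}{j+k}\jb{t-k-j}^{-1}\le\kappa_j(\zeta)^2$. By \eqref{e3.3},
\begin{equation}\label{e3.7}
\|S(t)h\|_k\lesssim\kappa_j(\zeta)\|h\|_{L^2}.
\end{equation}

\Part{2}{Estimate of $\pa S(t)h$}
If $-1\le\zeta\le2j+1$, then $\kappa_j(\zeta)\gtrsim1$ and \eqref{e2.1} is enough. If $\zeta>2j+1$, then $t-|x-y|>1$ for all $x\in A_k$ and $y\in A_j$. At such points
\[
|\pa E(t,x-y)|\le\frac{t+|x-y|}{t^2-|x-y|^2}\,E(t,x-y)\le E(t,x-y).
\]
Thus $|\pa S(t)h|\le S(t)|h|$ on $A_k$, and \eqref{e3.7} applied to $|h|$ completes the proof of \eqref{e3.2}.

\Part{3}{Proof of \eqref{e3.1}}
The bound for $\|\kappa_j\|_*$ holds because $q>2$. For the sum, put $R=\jb{\zeta}$ and note that
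\[
j^{-a}\kappa_j(\zeta)=j^{-1/2-1/q}\jb{\zeta-2j}^{-1/2}.
\]
We have $\jb{\zeta-2j}\ge R/2$ when $j\le R/4$, and $\jb{\zeta-2j}\ge j$ when $j>R$. Hence the sum is at most a constant times
\[
R^{-\frac12}\sum_{j\le R/4}j^{-\frac12-\frac1q}
+R^{-\frac12-\frac1q}\sum_{R/4<j\le R}\jb{\zeta-2j}^{-\frac12}
+\sum_{j>R}j^{-1-\frac1q}.
\]
Since $1/2+1/q<1$, each of the three terms is $O(R^{-1/q})$.\qed

\subsection{Proof of Claim \ref{c3.5}}\label{s3.4}
We have $\pa_i\pa_tS(t)=\pa_tS(t)\pa_i$ and $\pa_t^2S(t)=\sum_i\pa_iS(t)\pa_i$. So every component of $DZ^{\le2}u_0$ is a finite sum of components of functions $\ep DS(t)h$, where $h$ is a component of $Z^{\le2}f$, $\nabla Z^{\le2}f$ or $Z^{\le2}g$. By \eqref{e1.4}, each such $h$ satisfies $|h|\lesssim\Lambda\jb{x}^{-3}$, and so $\|h\|_j\lesssim\Lambda j^{\nu-3}\le\Lambda j^{-2}$. Splitting $h$ into shells and using \eqref{e3.2} with $t=\xi+k$, we get
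\[
(DS(\cdot)h)^*(\xi)\lesssim\Lambda\sum_{j\ge1}j^{-2}\kappa_j(\xi+j).
\]
By \eqref{e3.1}, $\|DS(\cdot)h\|_X\lesssim\Lambda\sum_jj^{-3/2}\lesssim\Lambda$, which proves the claim.\qed

\begin{thebibliography}{99}

\bibitem{AMW}
E.~Adamson, J.~Metcalfe and C.~Wang,
\emph{The Strauss conjecture for the wave equation with scattering damping},
preprint (2026), arXiv:2610.14614.

\bibitem{DFW}
W.~Dai, D.~Fang and C.~Wang,
\emph{Global existence and lifespan for semilinear wave equations with mixed nonlinear terms},
J. Differential Equations \textbf{267} (2019), 3328--3354; arXiv:1810.10232.

\bibitem{DMSZ}
Y.~Du, J.~Metcalfe, C.~D. Sogge and Y.~Zhou,
\emph{Concerning the Strauss conjecture and almost global existence for nonlinear Dirichlet-wave equations in 4-dimensions},
Comm. Partial Differential Equations \textbf{33} (2008), 1487--1506.

\bibitem{Glassey}
R.~T. Glassey,
\emph{Existence in the large for $\square u=F(u)$ in two space dimensions},
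Math. Z. \textbf{178} (1981), 233--261.

\bibitem{HZ}
W.~Han and Y.~Zhou,
\emph{Blow up for some semilinear wave equations in multi-space dimensions},
Comm. Partial Differential Equations \textbf{39} (2014), 651--665.

\bibitem{HWY}
K.~Hidano, C.~Wang and K.~Yokoyama,
\emph{Combined effects of two nonlinearities in lifespan of small solutions to semi-linear wave equations},
Math. Ann. \textbf{366} (2016), 667--694.

\bibitem{JWY}
J.-C. Jiang, C.~Wang and X.~Yu,
\emph{Generalized and weighted Strichartz estimates},
Commun. Pure Appl. Anal. \textbf{11} (2012), 1723--1752.

\bibitem{John}
F.~John,
\emph{Blow-up of solutions of nonlinear wave equations in three space dimensions},
Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem{KSS}
M.~Keel, H.~F. Smith and C.~D. Sogge,
\emph{Almost global existence for some semilinear wave equations},
J. Anal. Math. \textbf{87} (2002), 265--279.

\bibitem{LZ}
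N.-A. Lai and Y.~Zhou,
\emph{An elementary proof of Strauss conjecture},
J. Funct. Anal. \textbf{267} (2014), 1364--1381.

\bibitem{LS}
H.~Lindblad and C.~D. Sogge,
\emph{Long-time existence for small amplitude semilinear wave equations},
Amer. J. Math. \textbf{118} (1996), 1047--1135.

\bibitem{Zhou3}
Y.~Zhou,
\emph{Blow up of classical solutions to $\square u=|u|^{1+\alpha}$ in three space dimensions},
J. Partial Differential Equations \textbf{5} (1992), 21--32.

\bibitem{Zhou2}
Y.~Zhou,
\emph{Life span of classical solutions to $\square u=|u|^p$ in two space dimensions},
Chinese Ann. Math. Ser. B \textbf{14} (1993), 225--236.

\end{thebibliography}

\end{document}
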